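\documentclass[12pt]{article}
\usepackage{enumerate,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{{\bf E\,}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_2}

\begin{document}

\title{Co-rank of the incidence matrix of 1-out 3-uniform hypergraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take the $n\times n$ identity matrix over $GF(2)$ and add two random unit vectors to each column. Cooper and Frieze found the limiting distribution of the co-rank of this matrix. We give a short proof of their theorem, for sampling both with and without replacement.

We hold back a constant number of columns. First moment estimates show that these columns act like a uniform random matrix on the null space of the others, once the vectors of small support are factored out. The limit law then follows from the rank distribution of a uniform matrix. No higher moments of the number of large dependencies are needed.
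\end{abstract}

\section{Introduction}

Let $M$ be the random $n\times n$ matrix over $\F=GF(2)$ whose $i$th column is $e_i+e_{a_i}+e_{b_i}$, where $e_1,\ldots,e_n$ are the unit vectors and the pairs $(a_i,b_i)$ are independent. In the \emph{with replacement} model, $(a_i,b_i)$ is uniform on $[n]^2$. In the \emph{without replacement} model it is uniform subject to $i,a_i,b_i$ being distinct, and $M$ is the vertex-edge incidence matrix of a random 1-out 3-uniform hypergraph. These are the two versions of the space $\boldsymbol M(3,1,n)$ of Cooper and Frieze \cite{CF}.

If all three entries of each column are placed at random, then a constant fraction of the rows are zero, and the co-rank is linear in $n$. For the rank of such matrices see Cooper, Frieze and Pegden \cite{CFP}, and Coja-Oghlan, Erg\"ur, Gao, Hetterich and Rolvien \cite{ACO}. It was shown in \cite{CF} that the co-rank of $M$ instead converges in distribution.

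A \emph{dependency} is a vector $x\in\F^n$ with $xM=0$, that is, a solution of
\begin{equation}\label{eq:dep}
x_i+x_{a_i}+x_{b_i}=0,\qquad i=1,\ldots,n.
\end{equation}
We identify a vector with its support, and write $|x|$ for its size. Fix any $\omega=\omega(n)\to\infty$ with $\omega=o(n)$. Call a vector \emph{small} if $|x|\le\omega$, and \emph{large} if $\bigl||x|-n/2\bigr|\le3\sqrt{n\log n}$. Let $V$ be the space of dependencies, and $W$ the subspace spanned by the small ones. The co-rank of $M$ is $\dim V=\dim W+\dim V/W$.

Let $\phi=\phi_R$ in the with replacement model and $\phi=\phi_{\overline R}$ in the without replacement model, where
\begin{equation}\label{eq:phi}
\phi_R=\sum_{\ell\ge1}\frac{(2e^{-2})^\ell}{\ell}\sum_{j=0}^{\ell-1}\frac{\ell^j}{j!},
\qquad
\phi_{\overline R}=\sum_{\ell\ge2}\frac{(2e^{-2})^\ell}{\ell}\sum_{j=0}^{\ell-2}\frac{\ell^j}{j!}.
\end{equation}
Both series converge, as the $\ell$th term is at most $(2/e)^\ell$. Put $\eta_k=\prod_{j=1}^k(1-2^{-j})$ for $0\le k\le\infty$, and let $\gauss{c}{r}=2^{r(c-r)}\eta_c/(\eta_r\eta_{c-r})$ be the number of $r$-dimensional subspaces of $\F^c$. For $k,h\ge0$ and $0\le r\le c$ define
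\begin{equation}\label{eq:Pstar}
\pi(k)=2^{-k^2}\frac{\eta_\infty}{\eta_k^2},\qquad
P^*(h,h+r;c)=\gauss{c}{r}\,2^{-(h+r)(c-r)}\,\frac{\eta_{h+r}}{\eta_h},
\end{equation}
and let
\begin{equation}\label{eq:P}
P(\sigma,\lambda)=\frac{\phi^\sigma e^{-\phi}}{\sigma!}\,Q(\sigma,\lambda),
\qquad\text{where}\quad
Q(\sigma,\lambda)=\sum_{r=0}^\sigma\pi(\lambda+r)P^*(\lambda,\lambda+r;\sigma).
\end{equation}

\begin{theorem}[Cooper and Frieze \cite{CF}]\label{th:main}
In either model, for all integers $\sigma,\lambda\ge0$,
\begin{equation}\label{eq:joint}
\lim_{n\to\infty}\Pr(\dim W=\sigma,\ \dim V/W=\lambda)=P(\sigma,\lambda).
\end{equation}
Hence, for every integer $d\ge0$,
\[
\lim_{n\to\infty}\Pr(\text{\rm co-rank}(M)=d)=\sum_{\sigma=0}^dP(\sigma,d-\sigma),
\]
and the probability that $M$ is invertible tends to $e^{-\phi}\prod_{j\ge1}(1-2^{-j})$.
\end{theorem}

Our purpose is to give a simpler proof of Theorem \ref{th:main}. On the way we also prove the gap property of \cite{CF}. The results of \cite{CF} on rectangular matrices and on other fields are not considered here.

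\begin{theorem}[Cooper and Frieze \cite{CF}]\label{th:gap}
In either model, w.h.p.\ every dependency is small or large.
\end{theorem}

Most of the work in \cite{CF} lies in its Sections 4--7. They compute all moments of the large dependencies, repeat the count of small dependencies conditional on a sequence of large ones, and invert an infinite system of moment equations. They then determine which large dependencies survive when the small ones are removed and put back. We need none of these steps. The quantity $Q(\sigma,\lambda)$ is the limiting probability that a uniform $t\times(t+\sigma)$ matrix has co-rank $\lambda$, and we exhibit such a matrix whose null space is $V/W$.

The division into small and large dependencies, the formula for their expected number, and the use of random mappings to count the small ones all come from \cite{CF}. We prove what we need of them from scratch. Exposing columns against the null space of those already seen is a standard method for matrices with independent entries; see Kahn and Koml\'os \cite{KK}, Maples \cite{Ma}, and Luh, Meehan and Nguyen \cite{LMN}. Our use of symmetry to handle dependent sets of columns is close to Lemma 2.1 of Ferber, Kwan and Sauermann \cite{FKS}, which derives from Rudelson and Vershynin \cite{RV}. There one row is held back in order to prove non-singularity. Null vectors of small support also affect the limit law of the rank in other sparse models; see M\'esz\'aros \cite{Me}, and Coja-Oghlan and Rolvien \cite{CR}.

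\medskip
{\bf Notation:} Asymptotic notation refers to $n\to\infty$, and w.h.p.\ means with probability $1-o(1)$. We assume throughout that $n$ is sufficiently large in terms of any fixed parameters. The null space of a matrix $A$ is $\{x:xA=0\}$, and its dimension is the co-rank of $A$.

\subsection*{Outline of the proof}
Fix an integer $m\ge0$. Let $U\supseteq V$ be the null space of the last $n-m$ columns of $M$, and let $U_0$ be the set of small vectors of $U$, including $0$.
\begin{enumerate}
\item In Section \ref{sec:small} we bound $\E|U_0|$, and show that $\dim W$ is asymptotically Poisson.
\item In Section \ref{sec:large} we show that, for large $m$, it is likely that $\dim U=m$ and that all vectors of $U\setminus U_0$ are large.
\item In Section \ref{sec:joint} we expose the first $m$ columns, and find that they act on $U/U_0$ as a uniform matrix. Theorem \ref{th:main} follows on letting $n\to\infty$ and then $m\to\infty$.
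\end{enumerate}

The without replacement model is the with replacement model conditioned on an event of probability $(1-1/n)^n(1-2/n)^n\to e^{-3}>1/21$. So any non-negative function $X$ of the pairs $(a_i,b_i)$ satisfies
\begin{equation}\label{eq:transfer}
{\bf E}_{\overline R}\,X\le21\,{\bf E}_R\,X,
\end{equation}
and it is enough to prove upper bounds with replacement.

We quote three textbook results; see \cite{JLR} for the first two and \cite{Mo} for the third.
\begin{itemize}
\item \emph{Chernoff bound.} If $B$ is binomial with mean $\mu$ and $0\le k\ne\mu$, then\\ $\Pr(B=k)\le\exp\{-(\mu-k)^2/(2\max(\mu,k))\}$.
\item \emph{Poisson convergence.} If $Z=Z(n)$ takes values in $\{0,1,\ldots\}$ and its factorial moments satisfy $\E(Z)_k\to\theta^k$ for all $k\ge1$, then $Z$ converges in distribution to $Po(\theta)$.
\item \emph{Cayley's formula.} There are $c\,\ell^{\ell-c-1}$ rooted forests on $[\ell]$ with a given set of $c$ roots.
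\end{itemize}

\section{Small linear dependencies}\label{sec:small}

Let $X_{j,k}$ be the number of vectors of $U$ with $j$ ones in the first $m$ coordinates and $k$ ones in the others. Suppose that $\ell=j+k\ge1$, and put
\[
\e=1-\frac{2\ell}{n},\qquad p=\frac{2\ell}{n}\Bigl(1-\frac\ell n\Bigr)=\frac{1-\e^2}{2},\qquad \mu=(n-m)p.
\]
In the with replacement model,
\begin{equation}\label{eq:first}
\E X_{j,k}=\binom mj\binom{n-m}{k}p^k(1-p)^{n-m-k}\le\binom mj\exp\Bigl\{-\frac{(\mu-k)^2}{4\ell}\Bigr\}.
\end{equation}
{\bf Explanation:} For a fixed $x$ of size $\ell$, the sums $x_{a_i}+x_{b_i}$ are independent, and each equals 1 with probability $p$. We have $x\in U$ exactly when this sum equals $x_i$ for all $i>m$. The inequality is the Chernoff bound for $Bin(n-m,p)$, since $\mu,k\le2\ell$.

\begin{lemma}\label{lem:small}
With replacement, $\E X_{j,k}\le\binom mje^{-(j+k)/5}$ whenever $j+k\le\omega$. Consequently $\E|U_0|\le6\cdot1.82^m$.
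\end{lemma}
\begin{proof}
Clearly $X_{0,0}=1$. Uniformly for $1\le\ell\le\omega$ we have $\mu=(2-o(1))\ell$, so $\mu-k\ge(1-o(1))\ell$, and \eqref{eq:first} gives the first claim. Summing over $j,k\ge0$,
\[
\E|U_0|\le\frac{(1+e^{-1/5})^m}{1-e^{-1/5}}\le6\cdot1.82^m.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:poisson}
In either model, $\dim W$ converges in distribution to $Po(\phi)$.
\end{lemma}
\begin{proof}
Let $D$ be the multi-digraph on $[n]$ with arcs $i\to a_i$ and $i\to b_i$. By \eqref{eq:dep}, a set $S$ is a dependency if and only if each vertex of $S$ sends exactly one arc into $S$, and each other vertex sends none or two. Call a non-empty dependency $S$ \emph{basic} if no arc enters it from outside and $D[S]$ is (weakly) connected. Call a set \emph{dense} if it spans more arcs than it has vertices. For fixed $u$, using \eqref{eq:transfer}, the expected number of dense $u$-sets is at most
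\begin{equation}\label{eq:dense}
21\binom nu\binom{2u}{u+1}\Bigl(\frac un\Bigr)^{u+1}=O(1/n).
\end{equation}
We make two observations.
\begin{enumerate}[(a)]
\item Let $S$ be a dependency. If some $i\notin S$ sends two arcs into $S$, then $S\cup\{i\}$ is dense. Otherwise $S$ is a disjoint union of basic sets, namely the components of $D[S]$.
\item If some distinct basic sets are not pairwise disjoint, then their union $A$ is dense. Indeed, every vertex of $A$ sends an arc into $A$. If $A$ were not dense, each would send exactly one, and each of the basic sets would be a component of $D[A]$.
\end{enumerate}

Fix $L\ge1$, and let $Z$ be the number of basic sets of size at most $L$. For fixed $k$, $(Z)_k$ counts sequences $(S_1,\ldots,S_k)$ of distinct such sets. A given set is the union of boundedly many of these sequences. So by (b) and \eqref{eq:dense}, the sequences which are not pairwise disjoint contribute $O(1/n)$ to $\E(Z)_k$.

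Now let $S_1,\ldots,S_k$ be disjoint, with sizes $\ell_1,\ldots,\ell_k\le L$ and union $A$ of size $u$. They are all basic if and only if there are connected mappings $f_h:S_h\to S_h$ such that
\begin{itemize}
\item each $i\in S_h$ sends one arc to $f_h(i)$ and the other out of $A$, and
\item each $i\notin A$ sends no arc into $A$.
\end{itemize}
The mappings are then unique, and without replacement they have no fixed points. For given such mappings, in either model, the condition has probability $(2+o(1))/n$ for each $i\in A$, and $1-2u/n+O(n^{-2})$ for each $i\notin A$. The product of these probabilities is asymptotic to $(2e^{-2}/n)^u$.

By Cayley's formula, the number of connected mappings of an $\ell$-set with $j$ vertices off the cycle is
\[
\binom\ell j(\ell-j-1)!\cdot(\ell-j)\ell^{j-1}=(\ell-1)!\,\frac{\ell^j}{j!}.
\]
Let $c_\ell$ be the sum of this over $0\le j\le\ell-1$ with replacement, and over $0\le j\le\ell-2$ without replacement. There are $(1+o(1))n^u/\prod_h\ell_h!$ choices for the sets $S_h$, so
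\[
\E(Z)_k\to\phi_L^k,\qquad\text{where}\quad\phi_L=\sum_{\ell=1}^L\frac{c_\ell}{\ell!}(2e^{-2})^\ell.
\]
Thus $Z$ converges in distribution to $Po(\phi_L)$, and $\phi_L$ is a partial sum of the series \eqref{eq:phi} for $\phi$.

Suppose there is no dense set of size at most $2L$, and no small dependency of size greater than $L$. Then the sets counted by $Z$ span $W$ by (a), and are disjoint by (b), so $\dim W=Z$. By \eqref{eq:transfer}, \eqref{eq:dense} and Lemma \ref{lem:small} with $m=0$,
\[
\Pr(\dim W\ne Z)\le21\sum_{\ell>L}e^{-\ell/5}+o(1).
\]
Letting $n\to\infty$ and then $L\to\infty$ proves the lemma.
\end{proof}

\section{Large dependencies: First moments for rows and columns}\label{sec:large}

The next lemma, with $m=0$, together with \eqref{eq:transfer} proves Theorem \ref{th:gap}.

\begin{lemma}\label{lem:gap}
With replacement, the expected number of vectors of $U$ which are neither small nor large is $o(1)$. Moreover $\E|V|\le8$.
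\end{lemma}
\begin{proof}
In \eqref{eq:first} we have $\mu-k=\e\ell+(j-mp)$ and $|j-mp|\le m$, so $(\mu-k)^2\ge\e^2\ell^2-2m\ell$. The expected number of vectors of size $\ell$ in $U$ is therefore $O(e^{-\e^2\ell/4})$. For $\omega<\ell\le n/4$ this is $O(e^{-\ell/16})$. For $\ell>n/4$ with $|\ell-n/2|>3\sqrt{n\log n}$ it is $O(n^{-9/4})$. Summing over $\ell$ proves the first claim.

Now take $m=0$, so that $U=V$. A large vector of size $\ell$ lies in $V$ with probability
\[
p^\ell(1-p)^{n-\ell}=2^{-n}(1-\e^2)^\ell(1+\e^2)^{n-\ell}\le2^{-n}e^{\e^3n}=(1+o(1))2^{-n}.
\]
So the large vectors contribute at most $1+o(1)$ to $\E|V|$. The small vectors contribute at most 6, by Lemma \ref{lem:small}, and the rest contribute $o(1)$.
\end{proof}

We next show that deleting $m$ columns is likely to leave the others linearly independent.

\begin{lemma}\label{lem:columns}
With replacement, $\Pr(\dim U\ne m)\le8(63/64)^m+o(1)$.
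\end{lemma}
\begin{proof}
Let $Y_k$, $k\ge1$, be the number of $k$-sets of columns of $M$ which sum to zero. As $M$ is square, $\sum_kY_k=|V|-1$, and so $\sum_k\E Y_k\le8$.

Suppose that the columns indexed by a $k$-set $K$ sum to zero. In the list of $2k$ values $a_i,b_i$, $i\in K$, each element of $K$ occurs an odd number of times, and every other element an even number of times. Mark one occurrence of each element of $K$. The other $k$ positions can then be split into pairs holding equal values. There are $(2k)!/k!$ ways to place the marks, and at most $k^{k/2}$ pairings. Hence
\[
\E Y_k\le\binom nk\frac{(2k)!}{k!}\,k^{k/2}\,n^{-k}\,n^{-k/2}\le\Bigl(\frac{16k}{n}\Bigr)^{k/2}.
\]
This is at most $2^{-k}$ for $k\le n/64$, and tends to zero for each fixed $k$. Thus $\sum_{k\le n/64}\E Y_k=o(1)$.

If $\dim U\ne m$, then the last $n-m$ columns are dependent, so some non-empty zero-sum set of columns avoids $[m]$. The distribution of $M$ is unchanged when the same permutation is applied to rows and columns, so all $k$-sets of columns are equally likely to sum to zero. The proportion of $k$-sets which avoid $[m]$ is at most $(1-k/n)^m$. Therefore
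\[
\Pr(\dim U\ne m)\le\sum_{k\ge1}(1-k/n)^m\,\E Y_k\le o(1)+8(63/64)^m.\qedhere
\]
\end{proof}

\section{The joint distribution: Proof of Theorem \ref{th:main}}\label{sec:joint}

\subsection{Co-rank of a uniform matrix}

The following calculation is classical.

\begin{lemma}\label{lem:uniform}
Let $Q_t(\sigma,\lambda)$ be the probability that a uniform $t\times(t+\sigma)$ matrix over $\F$ has co-rank $\lambda$. Then $Q_t(\sigma,\lambda)\to Q(\sigma,\lambda)$ as $t\to\infty$.
\end{lemma}
\begin{proof}
An $(h+r)\times c$ matrix of rank $r$ is given by its row space and a linear map of $\F^{h+r}$ onto that space. So there are $\gauss cr\prod_{i=0}^{r-1}(2^{h+r}-2^i)$ such matrices. Dividing by $2^{(h+r)c}$, we see that $P^*(h,h+r;c)$ is the probability that a uniform $(h+r)\times c$ matrix has co-rank $h$. In particular
\[
Q_t(0,k)=P^*(k,t;t)=2^{-k^2}\frac{\eta_t^2}{\eta_k^2\,\eta_{t-k}}\to\pi(k).
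\]
If the first $t$ columns of a uniform $t\times(t+\sigma)$ matrix have a null space of dimension $\lambda+r$, then the other columns act on this space as a uniform $(\lambda+r)\times\sigma$ matrix. Hence
\[
Q_t(\sigma,\lambda)=\sum_{r=0}^\sigma Q_t(0,\lambda+r)P^*(\lambda,\lambda+r;\sigma)\to Q(\sigma,\lambda).\qedhere
\]
\end{proof}

\subsection{Exposing the first $m$ columns}

Let $\cG$ be the event that
\[
\text{every vector of $U$ is small or large},\qquad\dim U=m,\qquad|U_0|\le2^{9m/10}.
\]
It depends only on the pairs $(a_i,b_i)$ with $i>m$. By Lemmas \ref{lem:small}, \ref{lem:gap} and \ref{lem:columns}, Markov's inequality and \eqref{eq:transfer}, in either model
\begin{equation}\label{eq:good}
\Pr(\neg\cG)\le\delta_m+o(1),\qquad\text{where}\quad
\delta_m=21\Bigl(8\Bigl(\frac{63}{64}\Bigr)^m+6\Bigl(\frac{1.82}{2^{9/10}}\Bigr)^m\Bigr).
\end{equation}
As $2^{9/10}>1.86$, we have $\delta_m\to0$ as $m\to\infty$.

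Write $\Pr'$ for probability conditional on the pairs with $i>m$, and fix values of these pairs for which $\cG$ holds. All error terms below are uniform in these values. The sum of two small vectors cannot be large, so $U_0$ is a subspace of $U$. Define linear maps $\rho,\xi:U\to\F^m$ by
\[
\rho(x)=(x_1,\ldots,x_m),\qquad\xi(x)=(x_{a_1}+x_{b_1},\ldots,x_{a_m}+x_{b_m}).
\]
Thus $\rho$ is fixed, $\xi$ is random, and $V=\ker(\rho+\xi)$.

\begin{lemma}\label{lem:xi}
In either model, $\xi$ is within total variation distance $o(1)$ of a map $\xi^*$ chosen uniformly from the linear maps $U\to\F^m$ which vanish on $U_0$.
\end{lemma}
\begin{proof}
Both maps have $m$ independent coordinates, so it is enough to consider one coordinate $\xi_i$. We may take $(a_i,b_i)$ uniform on $[n]^2$, since without replacement its distribution is within $3/n$ of this. Then the mean of $(-1)^{\xi_i(x)}$ is $(1-2|x|/n)^2$, which is $1-o(1)$ for small $x$ and $o(1)$ for large $x$. For each of the $2^m$ linear maps $f:U\to\F$, orthogonality of characters gives
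\[
\Pr'(\xi_i=f)=\frac1{|U|}\sum_{x\in U}(-1)^{f(x)}\Bigl(1-\frac{2|x|}{n}\Bigr)^2=\frac1{|U|}\sum_{x\in U_0}(-1)^{f(x)}+o(1).
\]
The main term is $|U_0|/|U|$ if $f$ vanishes on $U_0$, and is zero otherwise.
\end{proof}

The conditioning determines the two numbers
\[
s=\dim(U_0\cap\ker\rho),\qquad t=\dim U/U_0\ge m/10.
\]

\begin{lemma}\label{lem:key}
In either model, $\Pr'(\dim W=s)=1-o(1)$ and $\Pr'(\dim V/W=\lambda)=Q_t(s,\lambda)+o(1)$.
\end{lemma}
\begin{proof}
Let $T=\rho+\xi$, so that $V=\ker T$ and $W=U_0\cap\ker T$. By Lemma \ref{lem:xi} we may replace $\xi$ by $\xi^*$, at a cost of $o(1)$ in each probability. Then $T=\rho$ on $U_0$, so $\dim W=s$, and $T$ induces a map
\[
\overline T:\ U/U_0\longrightarrow\F^m/\rho(U_0).
\]
The first space has dimension $t$. Since $\dim\rho(U_0)=m-t-s$, the second has dimension $t+s$. The map $\overline T$ is the sum of a fixed map induced by $\rho$ and a uniform linear map induced by $\xi^*$, so it is itself uniform. Finally, $Tx\in\rho(U_0)=T(U_0)$ if and only if $x\in V+U_0$. Hence
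\[
\ker\overline T=(V+U_0)/U_0\cong V/W,
\]
and $\dim V/W$ is the co-rank of a uniform $t\times(t+s)$ matrix.
\end{proof}

\subsection{Removing the conditioning}

Fix $\sigma,\lambda\ge0$, and let $\cA=\{\dim W=\sigma\}$ and $\cB=\{\dim V/W=\lambda\}$. When $\cG$ holds, Lemma \ref{lem:key} gives
\[
\Pr'(\cA)={\bf 1}_{\{s=\sigma\}}+o(1),\qquad
\Pr'(\cA\cap\cB)={\bf 1}_{\{s=\sigma\}}\,Q_t(\sigma,\lambda)+o(1).
\]
When $\cG$ fails, we still have $|\Pr'(\cA\cap\cB)-Q(\sigma,\lambda)\Pr'(\cA)|\le1$. Averaging over the pairs with $i>m$ and using \eqref{eq:good},
\[
\limsup_{n\to\infty}\bigl|\Pr(\cA\cap\cB)-Q(\sigma,\lambda)\Pr(\cA)\bigr|
\le\delta_m+\sup_{t\ge m/10}\bigl|Q_t(\sigma,\lambda)-Q(\sigma,\lambda)\bigr|.
\]
The left side does not depend on $m$. By Lemma \ref{lem:uniform} the right side tends to zero as $m\to\infty$, so the left side is zero. By Lemma \ref{lem:poisson}, $\Pr(\cA)\to\phi^\sigma e^{-\phi}/\sigma!$, and \eqref{eq:joint} follows. Summing over $\sigma+\lambda=d$ gives the distribution of the co-rank, and $d=0$ gives the probability that $M$ is invertible. This proves Theorem \ref{th:main}. \qed

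\end{document}
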